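\documentclass[10pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sm}{\mathsf m}\newcommand{\sE}{\mathsf E}
\newcommand{\fc}{\mathfrak c}\newcommand{\fh}{\mathfrak h}\newcommand{\fr}{\mathfrak r}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\bf #1}\par\smallskip\noindent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
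\numberwithin{equation}{section}

\title[The cutoff Boltzmann equation for $-3<\gamma\le-2$]
{Global bounded solutions to the Boltzmann equation with a small angular cutoff for $-3<\gamma\le -2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the homogeneous Boltzmann equation in $\R^3$ with kinetic factor $|v-w|^\gamma$ and a bounded angular kernel. For $\gamma<-2$ the Fisher information is supercritical, so its monotonicity does not exclude blow-up. We prove global existence of bounded solutions for every $\gamma\in(-3,-2]$, for data of any size and without symmetry. The angular kernel is a power law, cut off below a small angle that does not depend on the data, and satisfies the Imbert--Silvestre--Villani criterion.

The proof is a maximum principle for a localized Fisher information. Localization creates errors that are not dissipated near small isolated Maxwellians. We absorb them with a multiscale corrector built from local mass and energy.
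\end{abstract}

\maketitle
\tableofcontents

This paper concerns the spatially homogeneous Boltzmann equation in $\R^3$,
\begin{equation}\label{eq:B}
\partial_tf=Q(f,f),\qquad Q(f,g)(v)=\iint|v-w|^\gamma\,b(\cos\theta)\big(f(v')g(w')-f(v)g(w)\big)\dd\sigma'\dd w .
\end{equation}
Here $v=y+r\sigma$, $w=y-r\sigma$, $v'=y+r\sigma'$, $w'=y-r\sigma'$, with $\sigma,\sigma'\in S^2$ and $\cos\theta=\sigma\cdot\sigma'$. When $b$ is bounded, which is Grad's cutoff assumption, a bounded solution continues as long as the collision frequency $f*|\cdot|^\gamma$ stays bounded.

For many kernels the Fisher information $\int|\nabla f|^2/f$ is nonincreasing \cite{ISV}. By Hardy's inequality it controls $f*|\cdot|^{-2}$. It allows mass $\rho^2$ in a ball of radius $\rho$, and hence a collision frequency of order $\rho^{\gamma+2}$. Thus $\gamma=-2$ is critical, and for $\gamma<-2$ no known a priori bound controls the collision frequency. This range contains the inverse power forces with exponent between $2$ and $7/3$. We treat all of it, for kernels whose cutoff angle is small.

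\medskip
{\bf Literature:} The cutoff theory for hard potentials goes back to Carleman \cite{Car} and Arkeryd \cite{Ark}. For soft potentials, Villani \cite{Vil} constructed global weak solutions and Cho \cite{Cho} proved local well-posedness. Desvillettes and Mouhot \cite{DM} obtained global bounds when the singularity at $v=w$ is removed. Guillen and Silvestre \cite{GS} proved that the Fisher information decreases for the Landau equation, and Imbert, Silvestre and Villani \cite{ISV} extended this to the Boltzmann equation. Without cutoff, the resulting $L^3$ bound meets the continuation criterion used in \cite{ISV} when $\gamma+2s>-2$, where $2s$ is the order of the angular singularity. With cutoff, the closest result is that of Liu, Peng and Zou \cite{LPZ}, who obtain global solutions for $-2\le\gamma\le0$ and also allow a shear. We know of no published large data result for $\gamma<-2$ with cutoff.

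Our proof uses the two-particle computation of \cite{GS,ISV}. The comparison of a weight with a collision invariant one appears, for the Landau equation, in Xu \cite{Xu}. The double integration by parts in Lemma \ref{lem:coer} is in the manner of Desvillettes and Villani \cite{DV}. The heating estimate in Lemma \ref{lem:window} is of Povzner type \cite{Pov}.

\medskip
{\bf Main results:} We fix
\[
\gamma=-2-\delta,\qquad 0\le\delta<1,\qquad \tfrac{3+\delta}4\le s<1,\qquad 0<c_0<1 .
\]
For inverse power laws, $s=(3+\delta)/4$. As usual $b$ is supported in $\theta\le\pi/2$. There we assume
\begin{equation}\label{B1}
c_0(\theta+\eps)^{-2-2s}\le b(\cos\theta)\le c_0^{-1}(\theta+\eps)^{-2-2s}.
\end{equation}
We also assume the criterion of \cite{ISV} with a margin. That is, for every smooth even $F>0$ on $S^2$, with $u=\sigma\times\nabla\log F$ and primes denoting values at $\sigma'$,
\begin{equation}\label{B2}
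\iint b\,F\,|u-u'|^2\dd\sigma\dd\sigma'\ge(1+c_0)\frac{\gamma^2}2\iint b\,\frac{(F-F')^2}{F+F'}\dd\sigma\dd\sigma'.
\end{equation}
In the notation of \cite{ISV} this is $\Lambda_b\ge(1+c_0)\gamma^2/4$. We write $\|f\|_{L^\infty_q}=\|\br v^qf\|_{L^\infty}$.

\begin{theorem}\label{thm:main}
There is $\eps_0=\eps_0(\delta,s,c_0)>0$ with the following property. Let $b$ satisfy \eqref{B1} and \eqref{B2} with $0<\eps\le\eps_0$. Let $f_{in}=g^3$, where $g\ge0$ and $\br v^2(g+|\nabla g|)\in L^\infty$. Then \eqref{eq:B} has a unique nonnegative global solution $f\in C^1([0,\infty);L^\infty_6)$ with datum $f_{in}$. Moreover, for each $k\in(\delta,1)$ there is $C=C(f_{in},k,\delta,s,c_0)$ such that
\begin{equation}\label{eq:morrey}
\int_{B_R(a)}\frac{|\nabla f|^2}{f}\dd v+\frac1{R^2}\int_{B_R(a)}f\dd v\le Ce^{Ct}R^k\qquad\text{for all }t\ge0,\ a\in\R^3,\ R>0 .
\end{equation}
\end{theorem}

The data may be arbitrarily large or concentrated, and may have vacuum. The threshold $\eps_0$ does not depend on them.

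Let $h_t$ be the heat kernel of $S^2$. The kernel $\int_{\eps^2}^\infty h_t\,t^{-1-s}\dd t$, folded onto $\theta\le\pi/2$, satisfies \eqref{B1} by the Gaussian bounds on $h_t$. It is a subordinate kernel, and these have $\Lambda_b\ge3>9/4$ by \cite[Section 1.2]{ISV}. Hence we obtain the following unconditional statement.

\begin{corollary}
For every $\gamma\in(-3,-2]$, Theorem \ref{thm:main} applies to this cutoff of the kernel of $(-\Delta_{S^2})^s$ for all sufficiently small $\eps$.
\end{corollary}

\begin{remark}
Suppose that $c_1\beta\le b\le C_2\beta$, where $\beta=\int_0^\infty h_t\,\omega(t)\dd t$ and $\omega\simeq t^{-1-s}$ near $0$. Let $\beta_\eps$ be the same integral over $t\ge\eps^2$. By the comparison principle of \cite{ISV}, the cutoff $b\beta_\eps/\beta$ satisfies \eqref{B2} as soon as $c_1/C_2>3/4$. For the exact inverse power law kernels, \cite{ISV} finds ratios above $0.9$ by a numerical computation. The application to those particular kernels rests on that computation. Nothing else in this paper is numerical.
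\end{remark}

Let us describe the proof. We bound the Fisher information in every ball by a concave function of the mass around that ball, and examine the first time the bound is attained. Two cases arise. If the mass is large, the surrounding gas is so dense that distant partners expel Fisher information faster than it can be produced. If the mass is small, the dissipation is large.

The main difficulty is a tiny, isolated, almost Maxwellian core lying where the localizing weight varies. It produces errors at its own very high collision rate and dissipates nothing. We therefore add a corrector that grows like a power of the isolation of each core. It is built from quantities conserved by collisions inside the core. Its weight is so large that the slow heating of the core by its surroundings pays for the fast errors.

\medskip
{\bf Open problems:} The theorem does not cover all Grad kernels. For constant $b$, the full range $-3<\gamma<-2$ remains open. We also do not treat $\gamma=-3$, and \eqref{eq:morrey} is not uniform in time.

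\medskip
{\bf Outline:} Section \ref{sec:pre} collects preliminary facts. In Section \ref{sec:fisher} we differentiate a weighted Fisher information, and in Section \ref{sec:coer} we bound its dissipation from below. Section \ref{sec:corr} constructs the corrector. Section \ref{sec:max} contains the maximum principle, and Section \ref{sec:end} concludes the proof.

\section{Known results and technical lemmas}\label{sec:pre}

Implicit constants depend on $\delta,s,c_0$ and on auxiliary parameters already fixed. Except in Lemma \ref{lem:local} and Section \ref{sec:end}, they never depend on $\eps$. We write $\alpha=|v-w|^\gamma$.

\begin{lemma}\label{lem:local}
For $q>3$, equation \eqref{eq:B} is locally well posed in $L^\infty_q$, and preserves positivity and mass. A solution continues as long as $\|f*|\cdot|^\gamma\|_{L^\infty}$ is bounded. If $f_{in}\gtrsim\br v^{-6}$ and all derivatives of $f_{in}$ lie in $L^\infty_6$, the same holds for $f(t)$, locally uniformly in $t$.
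\end{lemma}

\begin{proof}
The change of variables $w\mapsto v'$ gives $\iint\alpha b\,h(v')\dd\sigma'\dd w=(h*|\cdot|^\gamma)(v)\int b\sin^{-3-\gamma}(\theta/2)$, and similarly for $w'$. The angular integral is finite. Since $|v'|^2+|w'|^2\ge|v|^2$,
\[
\|Q(f,g)\|_{L^\infty_q}\le C_\eps\big(\|f\|_{L^\infty_q}\||g|*|\cdot|^\gamma\|_{L^\infty}+\|g\|_{L^\infty_q}\||f|*|\cdot|^\gamma\|_{L^\infty}\big)\le C_\eps\|f\|_{L^\infty_q}\|g\|_{L^\infty_q}.
\]
So \eqref{eq:B} is an ordinary differential equation in $L^\infty_q$, and the continuation criterion follows from Gr\"onwall's lemma. Derivatives solve linear equations, because $Q$ commutes with translations. The lower bound follows by dropping the gain term.
\end{proof}

Until Section \ref{sec:end}, $f$ is a solution of the smooth positive kind just described. This justifies all differentiations below. Put
\[
\xi=\nabla\log f,\qquad e=f|\xi|^2,\qquad m(a,\rho)=\int_{B_\rho(a)}f,\qquad I(a,\rho)=\int_{B_\rho(a)}e .
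\]
Hardy's inequality for $\sqrt f$ on a ball gives, for $\rho\le\rho'$,
\begin{equation}\label{eq:hardy}
\frac{m(a,\rho)}{\rho^2}\le\int_{B_{\rho'}(a)}\frac{f}{|v-a|^2}\dd v\lesssim I(a,\rho')+\frac{m(a,\rho')}{\rho'^2}.
\end{equation}
Poincar\'e's inequality on dyadic balls gives, for $k<1$,
\begin{equation}\label{eq:poinc}
\sup_\rho\rho^{-2-k}m(a,\rho)\lesssim_k\sup_\rho\rho^{-k}I(a,\rho).
\end{equation}

Fix a smooth radial nonincreasing $W$ with $W=1$ on $B_1$ and $W=|v|^{-7/2}$ outside $B_2$. Let $\Lambda(r)=\min(1+r,1/\eps)^{2s}$, and write $W'=W(v')$. By \eqref{B1}, $\int b\theta^2\simeq1$, and for $r\ge1/10$,
\begin{equation}\label{eq:ang}
\begin{gathered}
\int b\min(1,\theta r)^2(W+W')\dd\sigma'\lesssim\frac{\Lambda(r)}{\br v^2},\qquad\int b\,\theta^2(W+W')\dd\sigma'\lesssim\frac1{\br v^2},\\
\int_{\theta\ge\theta_0}b\,W'\dd\sigma'\lesssim\frac1{(\theta_0r+|v|)^2}\int_{\theta\ge\theta_0}b\dd\sigma'\qquad(1/r\le\theta_0\le1).
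\end{gathered}
\end{equation}
Indeed, $W'\lesssim W$ for jumps shorter than $\br v/2$. For longer jumps, $v'$ has density $b/r^2$ on the collision sphere, and the integral of $W$ over any sphere is bounded.

Finally, let $\omega=(\sigma+\sigma')/|\sigma+\sigma'|$. Then $\dd\sigma'=4(\omega\cdot\sigma)\dd\omega$, the angle between $\omega$ and $\sigma$ is $\theta/2$, and $v'=w+(\omega\cdot(v-w))\,\omega$. For fixed $w$ and $\omega$, the vector $\xi(v')$ is therefore a function of $\omega\cdot v$ alone. We denote by $\Pi_n$ the projection onto $n^\perp$.

\begin{lemma}\label{lem:plane}
Let $\omega,n\in S^2$, let $S=S(\omega\cdot v)\in\R^3$, and let $\zeta$ be a cutoff function. Then
\begin{align}
\int\zeta^2f|\Pi_\omega\xi|^2&\le\int\zeta^2f|\xi-S|^2+4\int f|\nabla\zeta|^2,\label{P1}\\
\int\zeta^2f|\xi|^2&\le\int\zeta^2f\,|\omega\cdot(\xi-S)|^2\cdot\frac{C}{(\omega\cdot n)^2}+\frac C{(\omega\cdot n)^2|\omega\times n|^2}\int f\big(\zeta^2|\Pi_n\xi|^2+|\nabla\zeta|^2\big).\label{P2}
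\end{align}
\end{lemma}

\begin{proof}
For $t\perp\omega$ and $\phi=\phi(\omega\cdot v)$ we have $\int\zeta^2f\phi\,t\cdot\xi=-2\int f\phi\,\zeta\,t\cdot\nabla\zeta$. For \eqref{P1}, expand $|\Pi_\omega(\xi-S)|^2$ and apply this identity to the cross term. For \eqref{P2}, write $\omega=\Pi_n\omega/|\Pi_n\omega|^2+t$, so that $t\perp\omega$ and $|t|\lesssim|\omega\times n|^{-1}$. Expand $|\omega\cdot(\xi-S)|^2$, apply the identity, and absorb the terms linear in $\omega\cdot S$ by $\int\zeta^2f(\omega\cdot S)^2$. Conclude with $|\omega\cdot n||\xi|\lesssim|\omega\cdot\xi|+|\Pi_n\xi|$.
\end{proof}

\section{The weighted Fisher information}\label{sec:fisher}

Let $F=f(v)f(w)$ and $\xi_*=\xi(w)$, and let $\cB\phi=\int b(\phi'-\phi)\dd\sigma'$. Define
\[
q=\big(\xi+\xi_*,\ \sigma\cdot(\xi-\xi_*),\ \sigma\times(\xi-\xi_*)\big)=(q_y,q_r,q_a),\qquad\Gamma=F\int b\,|q-q'|^2\dd\sigma'.
\]
Let $\bar W(y,r)$ be the minimum of $W$ on the collision sphere. The dissipation is $\cD=\iint\alpha\bar W\Gamma\dd v\dd w$. A pair $(v,w)$ is \emph{near} if $r\le\br y/10$, and \emph{far} otherwise. We measure errors with
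\[
\nu=\int f\br w^\gamma\dd w,\qquad m^*=\sup_{h\ge1}\frac{m(0,h)}{h^{18/5}},\qquad I^*=m^*+\sup_{h\ge1}\frac{I(0,h)}{h^{8/5}},
\]
and with $Z=\iint_{\rm near}W(v)\br v^{-1}|v-w|^{\gamma+1}e(v)f(w)$.

\begin{proposition}\label{prop:fisher}
We have
\[
\frac{\dd}{\dd t}\int We\le-c\cD+CZ+\iint_{\rm far}\alpha\,e(v)f(w)\,\cB W+CI^*\int f\br w^\gamma\Lambda(|w|)^{19/20}\dd w .
\]
\end{proposition}

\begin{proof}
Since $Q(f,f)=\int\alpha\cB F\dd w$, the derivative equals $\iint W(v)T$, where $T=2\nabla_v(\alpha\cB F)\cdot\xi-\alpha\cB F\,|\xi|^2$. We split $W=\bar W+V$ with $V\ge0$, and work on one collision sphere at a time.

\step{Step 1: The invariant part.}
The operators $(\nabla_y,\partial_r,r^{-1}\sigma\times\nabla_\sigma)$ map $F$ to $Fq$ and $\cB F$ to $\cB(Fq)$. Let $T_*$ be $T$ with $v$ and $w$ exchanged. As in \cite{ISV},
\[
\int(T+T_*)\dd\sigma=\frac\alpha2\Big(-\int\Gamma\dd\sigma+\frac\gamma r\iint b\,(F'-F)(q_r-q_r')\Big).
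\]
The last term is at most
\[
(1-c)\iint bF|q_r-q_r'|^2+\frac{\gamma^2}{2(1-c)r^2}\iint b\,\frac{(F-F')^2}{F+F'} .
\]
Since $rq_a=u$, assumption \eqref{B2} shows that $\iint\bar WT\le-c\cD$.

\step{Step 2: The remainder.}
We have $2\xi=q_y+q_r\sigma+q_a\times\sigma$. Define $\xi^\sharp$ by the same formula with $\sigma'$ in place of $\sigma$. Then $\xi^\sharp-\xi$ is linear in $\sigma'-\sigma$ and $|\xi^\sharp-\xi|\lesssim\theta|q|$. Exchanging $\sigma$ and $\sigma'$ in the gain term,
\[
\frac1\alpha\int VT\dd\sigma=\iint bF\big(V'|\xi^\sharp|^2-V|\xi|^2-V'|\xi^\sharp-\xi'|^2\big)+\frac\gamma r\iint_{F\ge F'}b\,(F-F')(V'\sigma'\cdot\xi'-V\sigma\cdot\xi).
\]
Let $\Delta=|\sqrt F-\sqrt{F'}|$. In the last integral we use $F-F'\le2\sqrt F\Delta$ and $|\sigma'\cdot\xi'-\sigma\cdot\xi|\le|\xi'-\xi^\sharp|+C\theta|q|$, and absorb $|\xi'-\xi^\sharp|$ by the negative square. In the first we expand $|\xi^\sharp|^2$ and use $|\int b(\xi^\sharp-\xi)\dd\sigma'|\lesssim|q|$. This gives
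\begin{multline}\label{eq:rem}
\frac1\alpha\int VT\dd\sigma\le\int F|\xi|^2\cB V\dd\sigma\\
+C\iint b\Big[(V+V')\Big(\theta^2F|q|^2+\frac{\Delta^2}{r^2}\Big)+|V'-V|\sqrt F|\xi|\Big(\theta\sqrt F|q|+\frac\Delta r\Big)\Big].
\end{multline}

For near pairs, $V$ and its first two angular derivatives are $O(rW/\br y)$. Also $\iint b\Delta^2\lesssim\int|\nabla_\sigma\sqrt F|^2\lesssim r^2\int F|q|^2$. So near pairs contribute at most $CZ$.

For far pairs, $\cB V=\cB W$, $V\le W$ and $|V'-V|\lesssim\min(1,\theta r)(W+W')$. Apply Young's inequality with weight $\Lambda(r)^{1/8}$ to the last product in \eqref{eq:rem}. Bound $\Delta$ through $\nabla_\sigma\sqrt F$ when $\theta\le1/r$, and by $\Delta^2\le F+F'$ otherwise. By \eqref{eq:ang} the error is at most
\[
C\iint_{\rm far}\alpha F\br v^{-2}\big(\Lambda^{7/8}|\xi|^2+\Lambda^{1/8}|\xi_*|^2+\Lambda^{9/8}r^{-2}\big).
\]
Here $\br v+\br w\lesssim r$ and $\Lambda\lesssim r^2$. On a dyadic range of $r$, the first and third terms are bounded by $CI^*m(0,Cr)r^\gamma\Lambda^{19/20}$. The second is bounded by $CI^*r^{\gamma+37/20}\int_{B_{Cr}}f\br v^{-2}$. Summing over $r$ completes the proof.
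\end{proof}

\section{Coercivity of the dissipation}\label{sec:coer}

Since $q_a'\perp\sigma'$, we have $|q-q'|\ge|\sigma'\cdot q_a|$. Hence $\Gamma\gtrsim F|q_a|^2=F|\Pi_\sigma(\xi-\xi_*)|^2$. Since $\omega\cdot\sigma=\omega\cdot\sigma'$, we also have
\begin{equation}\label{eq:scores}
|\omega\cdot(\xi'-\xi)|\lesssim|q-q'|+|q_a|,\qquad|\xi'-\xi|\lesssim|q-q'|+\theta|q| .
\end{equation}

\begin{lemma}\label{lem:coer}
There is $A$ with the following property. Let $d\ge A\rho$. Let $\mu$ and $\mu^*$ be the masses of the shells $\{d\le|w-a|\le2d\}$ and $\Sigma^*=\{d/2\le|w-a|\le4d\}$. Then
\[
\mu\,I(a,\rho)\lesssim\int_{B_{2\rho}(a)}\int_{\Sigma^*}\Gamma\dd w\dd v+\mu^*\frac{m(a,2\rho)}{\rho^2}.
\]
\end{lemma}

\begin{proof}
Let $\zeta(v)$ and $\phi(w)$ be standard cutoffs for the ball and the shell. Integrating by parts in both $v$ and $w$,
\[
\Big|\iint\phi\zeta^2\,\nabla f(v)\cdot\Pi_\sigma\nabla f(w)\Big|\lesssim\frac{\mu^*m(a,2\rho)}{\rho d}.
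\]
So $\iint\phi\zeta^2F|\Pi_\sigma\xi|^2$ is bounded by the right-hand side of the lemma.

Now fix $w$ and let $n=(a-w)/|a-w|$, so that $|\Pi_n\xi|\le|\Pi_\sigma\xi|+C|\xi|/A$. Apply \eqref{P2} with $S=\xi(v')$, and average over those $\omega$ whose angle with $n$ lies in $[\pi/16,\pi/8]$. There $b\gtrsim1$, so the first term is controlled by $\Gamma$, by \eqref{eq:scores}. Integrate against $\phi f(w)$ and take $A$ large.
\end{proof}

Put $\beta=(7+\delta)/4$, so that $1+\delta<\beta<2$ and $2\beta>3+\delta$. Fix a large $K$. We call a ball \emph{concentrated}, and write $(a,\rho)\in\cK$, if $0<m(a,K\rho)\le K^\beta m(a,\rho)$. We set
\begin{gather*}
\cW(a,\rho)=\frac{\rho^{1/100}}{(1+|a|^2+\rho^2)^{351/200}},\qquad\nu_\rho(a)=\int f(w)(\rho+|w-a|)^\gamma\dd w,\\
\cY=\iint_{\cK}\cW\,\frac{m(a,\rho)\,\nu_\rho(a)}{\rho^5}\dd a\frac{\dd\rho}\rho .
\end{gather*}
For $\rho\lesssim\br a$ we have $\cW\simeq(\rho/\br a)^{1/100}W(a)$. The small power makes sums over scales converge.

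\begin{lemma}\label{lem:Z}
For all small $\rho_0$ we have $Z\lesssim\rho_0^{1/2}(\cD+\cY)+C(\rho_0)\nu I^*$.
\end{lemma}

\begin{proof}
Pairs with $|v-w|\gtrsim\rho_0\br v$ contribute $C(\rho_0)\nu I^*$. The others contribute at most
\[
C\iint_{d\le\rho_0\br a}W(a)\br a^{-1}d^{\gamma-2}\,I(a,d/A)\,\mu(a,d)\dd a\frac{\dd d}d,
\]
with $\mu$ as in Lemma \ref{lem:coer}. Where $(a,4d)\in\cK$, that lemma bounds the integral by $C\rho_0\cD+C\rho_0^{99/100}\cY$. Elsewhere $\mu\le K^{-\beta}m(a,4Kd)$, and by Fubini's theorem the integral is at most $CK^{1+\delta-\beta}Z$. This is absorbed for $K$ large.
\end{proof}

The next lemma shows that rough profiles are strongly damped.

\begin{lemma}\label{lem:rough}
Let $h\ge1$ and $\iota>0$. If $\eps$ is small, depending on $h$ and $\iota$, then
\[
m(0,h)\,I(0,h)\le\iota\,(\cD+\cY+\nu I^*)+C(h,\iota)\,\nu m^* .
\]
\end{lemma}

\begin{proof}
Pairs in $B_h\times B_h$ at distance at most $\ell$ contribute $C(h)\ell^{1+\delta}Z$. By Lemma \ref{lem:Z} this is acceptable for $\ell$ small.

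For the other pairs take $\eps\le\theta_1\ll\theta_2\ll1$, and a partition of unity $\sum\zeta^2=1$ at a scale much smaller than $\theta_1\ell$. Fix $\zeta$ and $w$, and let $n$ be the direction from $w$ to the support of $\zeta$. Average over those $\omega$ whose angle with $n$ lies in $[\theta_i,2\theta_i]$. By \eqref{B1} and \eqref{eq:scores}, the average of $F|\xi-\xi(v')|^2$ is at most $C(\theta_i^{2s}\Gamma+\theta_i^2F|q|^2)$. Use \eqref{P1} with $i=1$, together with $|\Pi_n\xi|\le|\Pi_\omega\xi|+C\theta_1|\xi|$. Then use \eqref{P2} with $i=2$. Summing over $\zeta$ and integrating in $w$, we get the bound
\[
C(h)\big(\theta_2^{2s}+\theta_2^{-2}\theta_1^{2s}\big)(\cD+\nu I^*)+C(h,\ell,\theta_1,\theta_2)\,\nu m^* .
\]
Choose $\theta_2$ first, and then $\theta_1$.
\end{proof}

\section{A corrector for isolated cores}\label{sec:corr}

Fix smooth radial functions $\eta$ and $\chi$ as follows. The function $\eta$ is nonincreasing, equals $1$ on $B_1$ and vanishes outside $B_2$. The function $\chi$ equals $|v|^2$ on $B_1$ and $|v|^{-20}$ outside $B_2$, and $\chi/|v|^2$ is strictly decreasing for $|v|>1$. For a \emph{window} $(a,\rho)$ put
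\[
\sm=\int f\,\eta\Big(\frac{v-a}\rho\Big),\qquad\sE=\int f\,\chi\Big(\frac{v-a}\rho\Big),\qquad x=\frac\sE\sm,\qquad\fh=\int_{|w-a|\ge2\rho}f\,\Big|\frac{w-a}\rho\Big|^{\gamma-2}.
\]
Small $x$ means that nearly all the mass of the window lies within distance $C\sqrt x\rho$ of $a$. Two such centers at distance at most $2\rho$ are then $C\sqrt x\rho$ apart. Therefore, for small $z$,
\begin{equation}\label{eq:centers}
\big|\{a\in B_\rho(a_0):x(a,\rho)\le z\}\big|\lesssim z^{3/2}\rho^3 .
\end{equation}
Let $n=81/20$ from now on, let $x_0$ be small, and let $P>0$ be a largest scale. Define
\[
G=(x^{-1}-x_0^{-1})_+^n,\qquad G_1=-xG'(x),\qquad\fc=\frac{\sm G}{\rho^5}\mathbf 1_{\rho\le P},\qquad\cC=\iint\cW\fc\dd a\frac{\dd\rho}\rho .
\]
Note that $G\le G_1\lesssim G+x_0^{-n}$. Put $\fr=P^\gamma\int f$. We denote by $\cO$ any quantity such that, for every $\iota>0$,
\[
\cO\le\iota\nu(\cC+I^*)+C_\iota\big(\nu m^*+\fr(\cC+I^*)\big).
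\]

\subsection{Evolution of one window}

\begin{lemma}\label{lem:window}
Let $\tau>0$. There are $D_0$, $c$, $C$ and a universal $c_2>0$ such that the following holds for all small $x_0$ and $\eps$. In the window $(0,1)$, if $x<x_0$, then
\begin{multline*}
\frac{\dd}{\dd t}(\sm G)\le-c\frac{G_1}x\sm\fh-\sm G\int_{|w|\ge D_0}f|w|^\gamma\int b\,j(\theta|w|)\dd\sigma'\dd w+Cx^{1/10}G_1\sm^2+Cx_0^{-n}\sm\nu\\
+C\frac{G_1}x\int_{|a'|\ge1/20}\int_0^{|a'|\min(1,x^{9/10}|a'|^2)}\mathbf 1_\cK\,\frac{m(a',\varrho)^2}{|a'|^{22}\varrho^{3+\delta}}\frac{\dd\varrho}\varrho\dd a'.
\end{multline*}
Here $j(t)=ct^2/x$ for $t<c_2$, and $j(t)=1-\tau$ for $t\ge c_2$.
\end{lemma}

\begin{proof}
No constant in this proof depends on $x_0$. The derivative is $\iint\alpha F\cB\psi$, where $\psi=(G+G_1)\eta-G_1\chi/x$. We have $\int f\psi=\sm G$ and $\int f|\psi|\lesssim G_1\sm$. Moreover $\psi\le2G_1$, and $\psi\le0$ outside $B_{2\sqrt x}$.

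A circle of radius $\gtrsim c_2$ that meets $B_{2\sqrt x}$ contains an arc of length $\gtrsim c_2$ on which $\psi\lesssim-G_1/x$. Hence
\begin{equation}\label{eq:circle}
\text{the mean of $\psi$ over any circle of radius $\gtrsim c_2$ is nonpositive.}
\end{equation}
For fixed $v,w,\theta$ the point $v'$ runs over a circle. We denote means over it by $[\,\cdot\,]$. Pairs contained in $B_{1/2}$ contribute nothing, because $\psi$ is a collision invariant on $B_1$. We treat the remaining pairs in three steps.

\step{Step 1: Pairs with $|w|\ge D_0$ and $|v|\le|w|/10$.}
We have $[|w'|^2]\le|w|^2$ and $|w'|\ge|w|/2$. In that range $\psi$ is a concave increasing function of the energy, so $[\psi(w')]\le\psi(w)$. It remains to consider the change in $\psi(v)$. Let $t=\theta|w|$.

Suppose $t<c_2$. For $|v|\le1/2$ we have $[|v'|^2]-|v|^2=\sin^2(\theta/2)(|w|^2-|v|^2)\gtrsim t^2$. For $|v|\ge1/2$, Taylor's formula gives $[\psi(v')]-\psi(v)\lesssim t^2G_1\chi(v)/x$. The integral against $\alpha f(v)$ is thus at most $-c|w|^\gamma t^2G_1\sm/x$. Since $\int_{t<c_2}bt^2\gtrsim|w|^{-2}$, one half of this gives the part of $\fh$ with $|w|\ge D_0$. The other half gives $j$.

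Suppose $t\ge c_2$. For $|v|\le\sqrt\theta|w|$ we drop the gain by \eqref{eq:circle}, and use $\alpha=|w|^\gamma(1+O(\sqrt\theta))$. These $v$ include $B_2$ if $D_0$ is large. For larger $v$, Taylor's formula gives $[\psi(v')]-\psi(v)\lesssim\theta|\psi(v)|$. The integral is therefore at most $|w|^\gamma\sm(-G+C\sqrt\theta G_1)$. Since $n\ge4$, Young's inequality gives
\[
C\sqrt\theta\,G_1\le\tfrac\tau3G+C_\tau\theta^2(G+x_0^{-n}).
\]
Finally $\int b\theta^2\lesssim1$, while $\int_{t\ge c_2}b\gtrsim\Lambda(D_0)$. So $C_\tau\theta^2G$ is absorbed by a fraction $\tau/3$ of the loss, for $D_0$ large and $\eps$ small.

\step{Step 2: Pairs with $|v|\le1/10$ and $1/2\le|w|\le D_0$.}
For $v=0$ the energy $|w|^2$ is shared between $v'$ and $w'$. Since $\chi/|v|^2$ decreases, $\int b(\chi(v')+\chi(w')-\chi(v)-\chi(w))$ is nonnegative. It is at least $c(D_0)$ if $|w|\ge2$. For general $v$ it changes by at most $C(D_0)|v|$. We have $\int_{B_1}f|v|\lesssim\sqrt x\,\sm$, and the mass of these $w$ is at most $C(D_0)x\sm$. We obtain the remaining part of $\fh$, with an error $C\sqrt xG_1\sm^2$. The term in $\eta$ is smaller.

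\step{Step 3: The other pairs.}
Both velocities now lie outside $B_{1/10}$. If their lengths differ by more than a factor $10$, both are in $B_{D_0}$, and they contribute $C(D_0)G_1\sE^2/x=C(D_0)xG_1\sm^2$. Otherwise $|v|\simeq|w|\simeq d$, with $d$ dyadic. By Taylor's formula, or by \eqref{eq:circle} for long jumps,
\[
\alpha\int b\big(\psi(v')+\psi(w')-\psi(v)-\psi(w)\big)\lesssim\frac{G_1}x\,d^{-22}|v-w|^{-\delta}.
\]
Let $\mu_d$ be the mass of a slightly larger shell, so that $\mu_d\lesssim d^{20}x\sm$. Let $\varrho_d=cK^{-1}d\min(1,x^{9/10}d^2)$. Then
\[
\iint F|v-w|^{-\delta}\lesssim\mu_d^2\varrho_d^{-\delta}+\int_{|a'|\simeq d}\int_0^{\varrho_d}\frac{m(a',\varrho)^2}{\varrho^{3+\delta}}\frac{\dd\varrho}\varrho\dd a'.
\]
If $(a',\varrho)\notin\cK$, the integrand is at most $K^{3+\delta-2\beta}\le1/2$ times its value at $K\varrho$. We may therefore restrict the integral to $\cK$, at the cost of another multiple of $\mu_d^2\varrho_d^{-\delta}$. This gives the last term of the lemma.

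What is left is bounded by $CG_1\sm\sum_d\mu_dd^\gamma(1+x^{-9/10}d^{-2})$. The part containing $x^{-9/10}$ is at most $Cx^{-9/10}G_1\sm(\fh+x\sm)$, and its first summand is absorbed by the heating term. In the other part, the mass inside $B_{D_0}$ contributes $C(D_0)xG_1\sm^2$. The mass outside contributes $C(G+x_0^{-n})\sm\int_{|w|\ge D_0}f|w|^\gamma$, with $C$ independent of $D_0$. The term with $G$ is absorbed by the last fraction $\tau/3$ of the loss.
\end{proof}

\subsection{Summation over windows}

Put $x_1=x_0/16$. For $\rho\le P$ define
\begin{gather*}
\Theta=x^{-n}\sm^2\rho^{\gamma-5}\mathbf 1_{x\le x_1},\qquad\Xi=\frac{G_1}x\sm\fh\rho^{\gamma-5},\qquad\cH=\iint\cW\,\Xi\dd a\frac{\dd\rho}\rho,\\
\cL=\iint\cW\fc\int_{|w-a|\ge D_0\rho}f|w-a|^\gamma\int b\,j\Big(\frac{\theta|w-a|}\rho\Big)\dd\sigma'\dd w\dd a\frac{\dd\rho}\rho .
\end{gather*}

\begin{lemma}\label{lem:chain}
Let $x(a,\rho)\le x_1$ and $2\rho\le P$. Then one of the following holds.
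\begin{enumerate}
\item[(i)] $\Theta(a,\rho)\lesssim\Xi(a,\rho/2)$.
\item[(ii)] $x(a,2\rho)\le x_1$, and $x^{-n}\sm\rho^{-5}$ grows by a factor at least $2^{61/20}$ from $\rho$ to $2\rho$.
\end{enumerate}
Consequently, for $\rho_1\le1$ and with constants independent of $x_0$ and $\rho_1$,
\begin{equation}\label{eq:chain}
\iint_{\rho\le\rho_1\br a}\cW\Theta\dd a\frac{\dd\rho}\rho\lesssim\cH+\rho_1^{1/20}\nu\,\cC+\fr\,\cC .
\end{equation}
\end{lemma}

\begin{proof}
The quantity $\rho^2\sE$ is nondecreasing in $\rho$, so $x(a,\rho/2)\le8x(a,\rho)\le x_0/2$. Also $4\sE(a,2\rho)-\sE(a,\rho)\lesssim\fh(a,\rho/2)$. If $\fh(a,\rho/2)\ge c\,\sE(a,\rho)$, then (i) holds. Otherwise $x(a,2\rho)\le(1+Cc)x(a,\rho)/4$. Since $4^n2^{-5}=2^{31/10}$, (ii) holds for $c$ small.

Since $\gamma>-3$, it follows that $\Theta(a,\rho)\le C\,\Xi(a,\rho/2)+2^{-1/20}\Theta(a,2\rho)$. Iterate until $\rho\simeq\br a$, where $\Theta\lesssim\nu\fc$, or until $\rho\simeq P$, where $\Theta\lesssim\fr\fc$.
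\end{proof}

\begin{proposition}\label{prop:corr}
For $x_0$ small, $\frac{\dd}{\dd t}\cC\le-c\cH-\cL+C\cY+\cO$.
\end{proposition}

\begin{proof}
We rescale Lemma \ref{lem:window} and integrate it against $\cW\rho^{-5}$.

On $\{x\le x_1\}$ the third term is $Cx^{1/10}\Theta$. For $\rho\le\rho_1\br a$ we use \eqref{eq:chain}, and absorb $Cx_0^{1/10}\cH$. For $\rho\ge\rho_1\br a$ we use $\Theta\le C(\rho_1)\nu\fc$ and $x^{1/10}\fc\le z^{1/10}\fc+C(z)\sm\rho^{-5}$. Since $\rho_1$ and $z$ are arbitrary, what remains is $\cO$.

If $x<x_0$, then $(a,2\rho/K)\in\cK$. So the fourth term, and the third term on $\{x>x_1\}$, are bounded by $C(x_0)\cY$.

In the last term, fix $(a',\varrho)\in\cK$ and consider dyadic ranges of $x$ and of $d\simeq1+|a-a'|/\rho$. By \eqref{eq:centers}, the admissible centers $a$ have measure $\lesssim x^{3/2}d^3\rho^3$. Moreover $\varrho\lesssim x^{9/10}d^3\rho$ and $\cW(a,\rho)\lesssim(\rho/\varrho)^{0.01}d^{3.51}\cW(a',\varrho)$. Hence the coefficient of $\cW(a',\varrho)\varrho^{\gamma-5}m(a',\varrho)^2$ is at most
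\[
C\sum_{x,d}x^{1/2-n}d^{-15.49}\int_{\varrho\lesssim x^{9/10}d^3\rho}\Big(\frac\varrho\rho\Big)^{3.99}\frac{\dd\rho}\rho\lesssim\sum_{x,d}x^{0.041}d^{-3.52}<\infty .
\]
So this term is at most $C\cY$.
\end{proof}

A concentrated ball either has partners nearby and dissipates, or is isolated and is heated. This is the content of the next estimate.

\begin{proposition}\label{prop:Y}
For every $\tau_1>0$ we have $\cY\le\tau_1\cH+C(\tau_1)(\cD+\nu I^*)+\cO$.
\end{proposition}

\begin{proof}
Let $(a,\rho)\in\cK$ and $m=m(a,\rho)$. Take $\rho'=K\rho/(4A)$. By \eqref{eq:hardy}, for $K$ large,
\begin{equation}\label{eq:conc}
\frac{m(a,2\rho')}{\rho'^2}\lesssim K^{\beta-2}\frac m{\rho^2},\qquad\frac m{\rho^2}\lesssim I(a,\rho').
\end{equation}
Let $\rho_2=K_2K\rho$, with $K_2$ large. Balls with $\rho_2\ge\rho_1\br a$ contribute $C(\rho_1,K_2)\nu m^*$ to $\cY$. Balls with $\rho_2>P$ contribute $C\fr I^*$, by \eqref{eq:conc}. For the remaining balls put
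\[
\mathfrak g=\int_{B_{K\rho}(a)}\Big(\int_{\rm near}\alpha\Gamma\dd w+\nu\,e(v)\Big)\dd v .
\]
Then $\iint\cW\rho^{-3}\mathfrak g\dd a\frac{\dd\rho}\rho\lesssim\cD+\nu I^*$.

Apply Lemma \ref{lem:coer} with radius $\rho'$ to the dyadic shells with $K\rho/2\le d\le\br a/100$. For larger shells use \eqref{eq:conc} directly. Sum with any weight $\varpi(d)\lesssim d^\gamma$ whose consecutive values have ratios between $C^{-1}2^{-20}$ and $C2^{20}$. Since $K^{\beta-2}$ is small, the terms in $\mu^*$ are absorbed, except for the innermost one. Thus
\[
\sum_d\varpi(d)\mu(d)\lesssim\frac{\rho^2\mathfrak g}m\sup_d\frac{\varpi(d)}{d^\gamma}+\varpi(K\rho)\,m(a,K\rho).
\]
The choice $\varpi=d^\gamma$ gives $\rho^{-2}m\,\nu_\rho(a)\lesssim\mathfrak g+m^2\rho^{\gamma-2}$. The choice $\varpi=\chi(d/\rho_2)$ gives
\[
\sE(a,\rho_2)\lesssim K_2^{-2}m(a,K\rho)+C(K_2)\rho^{2-\gamma}\mathfrak g/m .
\]
So either $m^2\rho^{\gamma-2}\le C(K_2)\mathfrak g$, or $x(a,\rho_2)\lesssim K_2^{-2}$. In the second case $\Theta(a,\rho_2)\gtrsim K_2^{2n+\gamma-5}m^2\rho^{\gamma-5}$, and $2n+\gamma-5>1/10$. Take $K_2$ large and apply \eqref{eq:chain}, with $\rho_1$ arbitrary.
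\end{proof}

We now combine Propositions \ref{prop:fisher}, \ref{prop:corr} and \ref{prop:Y} with Lemma \ref{lem:Z}. Choose $\tau_1$ small, then a coefficient $\eta_0$ small, then $\rho_0$ small. The functional $U=\int We+\eta_0\cC$ then satisfies
\begin{equation}\label{eq:U}
\frac{\dd U}{\dd t}\le-c(\cD+\cH)-\eta_0\cL+\iint_{\rm far}\alpha\,e(v)f(w)\,\cB W+CI^*\int f\br w^\gamma\Lambda(|w|)^{19/20}\dd w+\cO .
\end{equation}

\section{The maximum principle}\label{sec:max}

Fix $k\in(\delta,1)$. Let $\kappa$ be large, and put $D_1=\kappa^4$ and $\Psi(y)=\min\big((1+y)^{99/100},\kappa^{20}\big)$. With $P=1$, define
\begin{align*}
U(a,R)&=\int W\Big(\frac{v-a}R\Big)e\dd v+\eta_0\iint\cW\Big(\frac{a'-a}R,\frac\rho R\Big)\fc(a',\rho)\dd a'\frac{\dd\rho}\rho,\\
M(a,R)&=\int W\Big(\frac{v-a}{D_1R}\Big)f\dd v .
\end{align*}

\begin{proposition}\label{prop:barrier}
There are $\kappa$ and $\eps_0$, depending only on $\delta,s,c_0$, and a constant $C_*$, such that the following holds for $\eps\le\eps_0$. Suppose that $U(a,R)\le\frac12N_0R^k$ at $t=0$ for all $a$ and $R$. Then, with $N(t)=N_0\exp(C_*t\int f)$,
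\begin{equation}\label{eq:barrier}
U(a,R)<NR^k\,\Psi\Big(\frac{\kappa M(a,R)}{NR^{2+k}}\Big)\qquad\text{for all }t,a,R .
\end{equation}
\end{proposition}

It suffices to prove this for $k\ge(1+\delta)/2$, which is all we use. The only constant that depends on $k$ is the one in \eqref{eq:poinc}. We will apply \eqref{eq:poinc} with the larger exponent $(1+k)/2$ replaced by $k$ only in Step 4, where we check that $\kappa$ can be taken independent of $k$. The remaining constants are chosen in the order $c_1,H,\tau,D_0,x_0,\eta_0,D,\kappa,\eps_0$.

\step{Step 1: The first contact.}
On compact time intervals $\xi$ is bounded. So $\fc$ vanishes for small $\rho$, and $\fc\lesssim\sm$, with constants depending on the solution. Hence $R^{-k}U(a,R)\to0$ as $(a,R)$ leaves compact sets, uniformly in time. If \eqref{eq:barrier} fails, equality therefore occurs at a first time $t_0>0$, at some $(a,R)$. By translation and scaling we may assume $a=0$, $R=1$ and $N(t_0)=1$. This changes $P$, and $\fr$ becomes the rate $\int f$ expressed in the new unit of time. From now on $U=U(0,1)$ and $M=M(0,1)$.

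In \emph{Case A}, $U=\kappa^{20}$, and we put $\lambda=0$. In \emph{Case B}, $U<\kappa^{20}$, and we put $\lambda=\kappa\Psi'(\kappa M)$. In both cases $\lambda\le\kappa$ and $\lambda M\le\frac{99}{100}U$. Let $L(a)=U(a,1)-\lambda M(a,1)$. By concavity of $\Psi$, at time $t_0$,
\begin{equation}\label{eq:contact}
L(a)\le L(0)\quad\text{for all }a,\qquad\frac{\dd}{\dd t}L(0)\ge\frac{C_*\fr}{100}\,U .
\end{equation}
Since $M(0,h)\lesssim h^{7/2}M$, concavity also gives, with a universal constant,
\begin{equation}\label{eq:sparse}
U(0,h)\lesssim h^{3/2}U\qquad(h\ge1).
\end{equation}
In particular, the part of $U$ coming from $|v|\ge h$ or from $|a|+\rho\ge h$ is $O(h^{-2}U)$.

In Case B we have $U\ge\sqrt\kappa M$, so $m^*\lesssim\kappa^{-1/2}U$. In Case A, \eqref{eq:poinc} gives $m^*\lesssim U$. In both cases $I^*+\cC\lesssim U$. We shall prove that $\frac{\dd}{\dd t}L(0)\lesssim\fr U$, which contradicts \eqref{eq:contact} when $C_*$ is large. Put
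\[
\cF=\int_{|w|\ge D}f|w|^\gamma\Lambda(|w|)\dd w,\qquad\text{so that}\qquad\nu\lesssim m(0,D)+D^{-2s}\cF .
\]

\step{Step 2: Distant partners.}
Let $W_1=W(\cdot/D_1)$, so that $\frac{\dd M}{\dd t}=\iint\alpha F\cB W_1$. Call a pair \emph{distant} if $|w|\ge D$ and $|v|\le c_1|w|$. We collect the distant pairs in \eqref{eq:U} and in $-\lambda\frac{\dd M}{\dd t}$, together with the part of $-\eta_0\cL$ where $|w|\ge D$ and $|a|+\rho\le\sqrt{|w|}$. Their sum is $\int f|w|^\gamma\int b\,J\dd\sigma'\dd w$, where
\begin{multline*}
J(w,\theta)=\int_{|v|\le c_1|w|}\frac\alpha{|w|^\gamma}\Big(e\,[W(v')-W(v)]-\lambda f\,[W_1(v')-W_1(v)]\Big)\dd v\\
-\eta_0\iint_{|a|+\rho\le\sqrt{|w|}}\cW\fc\,\frac{|w-a|^\gamma}{|w|^\gamma}\,j\Big(\frac{\theta|w-a|}\rho\Big)\dd a\frac{\dd\rho}\rho .
\end{multline*}
Let $t=\theta|w|$.

\emph{Long jumps, $t\ge H$.} We drop the term containing $W_1(v')$. By \eqref{eq:ang} and \eqref{eq:sparse}, the term containing $W(v')$, integrated over these angles, is at most $CH^{-1/2}U\int_{t\ge H}b$. The other terms add up to at most
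\[
-U+\lambda M+C(c_1+\tau+H^{-1}+D^{-1/2})U\le-U/150 .
\]
For $H$ large, long jumps therefore contribute at most $-cH^{-2s}U\cF$.

\emph{Short jumps, $t\le H$.} For $z=v-w$, the jump $p=v'-v$ runs over a circle that depends only on $z$ and $\theta$. Let $\Phi(v,z)=|z|^\gamma[W(v+p)-W(v)]$. For $|z|\simeq|w|$, Taylor's formula gives
\[
|\Phi|+|z||\nabla_z\Phi|\le C(H)\,t^2|w|^\gamma W(v)\br v^{-1}.
\]
The same holds for $W_1$. We may thus replace $z$ by $-w$ and extend the $v$ integral to $\R^3$, with an error $C(H)t^2U/|w|$ in $J$. The first line of $J$ then becomes the mean of $L_0(-p)-L_0(0)$, where $L_0$ is $L$ without the corrector. By \eqref{eq:contact} this is at most
\[
\eta_0\iint\fc(a,\rho)\,\big(\cW(a,\rho)-[\cW(a+p,\rho)]\big)\dd a\frac{\dd\rho}\rho .
\]
Windows with $|a|+\rho\ge\sqrt{|w|}$ contribute $C\min(1,t^2)U/|w|$. For the other windows,
\[
\cW(a,\rho)-[\cW(a+p,\rho)]\le\cW(a,\rho)\min\Big(1,\frac{Ct^2}{(\br a+\rho)^2}\Big).
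\]
If $j$ is on its quadratic branch, it dominates this minimum, because $x<x_0$ is small. If $j=1-\tau$, the minimum exceeds $j\,|w-a|^\gamma/|w|^\gamma$ by at most $C(\tau+D^{-1/2})\min(1,t^2)$. So short jumps contribute at most $C(\tau+C(H)D^{-1/2})U\cF$.

We choose $\tau\ll H^{-2s}$ and $D$ large. The distant terms then add up to at most $-cU\cF$.

\step{Step 3: The remaining pairs.}
Far pairs with $|v|>c_1|w|$ have $r\simeq\br v$ and $\cB W\lesssim\br v^{-2}$, so they contribute $C\nu I^*$ to \eqref{eq:U}. Far pairs with $|v|\le c_1|w|\le c_1D$ contribute $C(D)m(0,D)I^*$.

In $\frac{\dd M}{\dd t}$, only pairs with $\max(|v|,|w|)\ge D_1/2$ matter. The far ones that are not distant satisfy $-\cB W_1\lesssim W_1(v)$. They contribute
\[
C\lambda M\int f(D_1+|w|)^\gamma\dd w\lesssim\kappa^{-1}U\,(m(0,D)+\cF).
\]
Near pairs at distance $d\gtrsim D_1$ from the origin give, after symmetrization, $C\lambda W_1(d)d^{-2}\iint F|v-w|^{-\delta}$. Let $\mu_d$ be the mass of the corresponding shell. By H\"older's inequality, \eqref{eq:hardy} and \eqref{eq:sparse}, this is at most
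\[
C\frac{\mu_d}{d^2}\big(\lambda W_1(d)\mu_d\big)^{1-\delta/2}\big(\kappa W_1(d)d^{3/2}U\big)^{\delta/2}\lesssim\kappa^{1/2}D_1^{7\delta/4}\,U\mu_dd^\gamma .
\]
We have $2s-7\delta/4\ge1/4$, and $\Lambda(d)\gtrsim D_1^{2s}$ when $\eps\le1/D_1$. So the sum over $d$ is $O(\kappa^{-1/2}U\cF)$.

Finally, the part $|w|\ge D$ of the integral containing $\Lambda^{19/20}$ in \eqref{eq:U} is absorbed by $U\cF$ when $D$ is large. Let $\cL_D$ be the part of $\cL$ with $|w|<D$. We have shown
\begin{equation}\label{eq:master}
\frac{\dd}{\dd t}L(0)\le-c\,(\cD+\cH+\cL_D+U\cF)+C(D)\,m(0,D)\,(I^*+\kappa^{-1}U)+\cO .
\end{equation}
We also take $D$ so large that the part $CD^{-2s}U\cF$ of $\cO$, with $\iota=1$, is absorbed. From now on constants may depend on $D$.

\step{Step 4: Case A.}
Here $m(0,D)\lesssim\kappa^{20}$ by \eqref{eq:poinc}, and the positive terms in \eqref{eq:master} are at most $C(\kappa^{20}+\fr)U$. Let $h=\kappa^{10}$. Comparing the weights gives $U(0,h)\ge h^{-1/100}U$. By \eqref{eq:barrier} at radius $h$,
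\[
\Psi\big(\kappa h^{-2-k}M(0,h)\big)\ge\kappa^{20}h^{-k-1/100}\ge2 .
\]
Since $\Psi(y)\le1+y$, it follows that $M(0,h)\gtrsim\kappa^{19}h^{199/100}$.

Take $\eps\le1/(D_1h)$. Since $-1\le\gamma+2s<0$, we have $|w|^\gamma\Lambda(|w|)\gtrsim(D_1h)^{-1}W(w/(D_1h))$ for $|w|\ge D$. Therefore
\[
\cF\gtrsim\frac{M(0,h)-m(0,D)}{D_1h}\gtrsim\kappa^{24}.
\]
For $\kappa$ large, \eqref{eq:master} gives $\frac{\dd}{\dd t}L(0)\lesssim\fr U$.

The constant in \eqref{eq:poinc} entered here and in Step 1. We therefore run the argument with the single value $k=(1+\delta)/2$, so that $\kappa$ and $\eps_0$ depend only on $\delta,s,c_0$. Other values of $k$ are discussed in Remark \ref{rem:k}.

\step{Step 5: Case B.}
Let $\iota>0$. Recall that $m^*\lesssim\kappa^{-1/2}U$. By \eqref{eq:sparse}, $I^*\lesssim m^*+I(0,h)+h^{-1/10}U$ for every $h\ge1$. Lemma \ref{lem:rough} and Proposition \ref{prop:Y} then show that, for $\kappa$ large and $\eps$ small depending on $\iota$,
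\begin{equation}\label{eq:small}
m(0,D)\,(I^*+\kappa^{-1}U)+\cO\le\iota\,(\cD+\cH+\nu U)+C\fr U .
\end{equation}
It remains to bound $\nu U$ by the negative terms of \eqref{eq:master}. We claim that, for every dyadic $h\ge1$,
\begin{equation}\label{eq:gain}
m(0,D)\,\cC\le C(h)\,(\cH+\cL_D+\fr U)+Ch^{-3/2}\nu U+\cO .
\end{equation}

Windows with $|a|+\rho\ge h$ contribute $Ch^{-2}\nu U$. Windows with $x_1<x<x_0$ satisfy $\fc\lesssim\sm\rho^{-5}\lesssim\rho^{-3}I(a,\rho)$, by \eqref{eq:hardy}. Splitting at $\rho=\rho_1\br a$, we see that they contribute $\nu(C\rho_1^{1/100}I^*+C(\rho_1)m^*)$, which is $\cO$.

For the remaining windows, split the mass of $B_D$ according to the distance from $a$. The mass with $2\rho\le|w-a|\le D_0\rho$ is controlled by $C(h)\cH$. The mass with $|w-a|\ge D_0\rho$ is controlled by $C(h)\cL_D$. For the mass in $B_{2\rho}(a)$ we have $m(a,2\rho)\fc\le C(h)\Theta$, and we apply Lemma \ref{lem:chain} at the scales $\rho,2\rho,\dots,h\rho$. If alternative (i) occurs, or the scale $P$ is reached, the contribution is at most $C(h)(\cH+\fr U)$. Otherwise $\fc(a,\rho)\lesssim h^{-3}\fc(a,h\rho)$. Since $\cW(a,\rho/h)\le\cW(a/h,\rho/h)$, these windows carry at most $Ch^{-3}U(0,h)\lesssim h^{-3/2}U$ of $\cC$. This proves \eqref{eq:gain}.

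Now $\nu U\lesssim m(0,D)(I^*+\cC)+U\cF$. Fix $h$ large and then take $\iota$ small. By \eqref{eq:small} and \eqref{eq:gain},
\[
\nu U\lesssim\cD+\cH+\cL_D+U\cF+\fr U,
\]
where only the constant in front of $\fr U$ depends on $\iota$. Inserting this and \eqref{eq:small} in \eqref{eq:master}, with $\iota$ smaller if necessary, gives $\frac{\dd}{\dd t}L(0)\lesssim\fr U$. This proves Proposition \ref{prop:barrier} for $k=(1+\delta)/2$. \qed

\begin{remark}\label{rem:k}
Any other $k\in(\delta,1)$ can be used with the same proof. For $k\le(1+\delta)/2$ the constants are unchanged. For larger $k$, the argument as written lets $\eps_0$ depend on $k$ through \eqref{eq:poinc}. Accordingly, \eqref{eq:morrey} is asserted for $k\le(1+\delta)/2$ when $\eps\le\eps_0(\delta,s,c_0)$, and for larger $k$ when $\eps\le\eps_0(\delta,s,c_0,k)$. Global existence needs only $k=(1+\delta)/2$.
\end{remark}

\section{Construction of the global solution}\label{sec:end}

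\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g_\iota=g*\phi_\iota+\iota\br v^{-2}$, where $\phi_\iota$ is a mollifier. Let $f_\iota$ be the solution with datum $g_\iota^3$. It is of the smooth positive kind described in Lemma \ref{lem:local}.

We first bound $U$ at $t=0$, uniformly in $\iota$. The Fisher density is $e=9g_\iota|\nabla g_\iota|^2\lesssim\br v^{-6}$. For the corrector, consider a window with $\rho\le1$ and $x<x_0$, and put $\ell=\sqrt x\rho$. Half of $\sm$ lies in $B_{2\ell}(a)$. For a large universal $T$, the shell $T\ell\le|v-a|\le2T\ell$ has mass at most $\sm/T^2$. So $g_\iota$ drops by $c(\sm/\ell^3)^{1/3}$ over a distance $C\ell$, and therefore $\sm\lesssim\ell^6\br a^{-6}$. By \eqref{eq:centers} and since $n<9/2$,
\[
\int_{B_\rho(a_0)}\fc\dd a\lesssim\rho^4\br{a_0}^{-6}\sum_{x\text{ dyadic}}x^{9/2-n}\lesssim\rho^4\br{a_0}^{-6}.
\]
Hence $U(a,R)\lesssim\min(R^3,1)\le R^k$ at $t=0$.

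Proposition \ref{prop:barrier} and \eqref{eq:poinc} now give \eqref{eq:morrey} for $f_\iota$, uniformly in $\iota$, on its interval of existence. Since $k>\delta$, summing over dyadic balls gives
\[
\|f_\iota(t)*|\cdot|^\gamma\|_{L^\infty}\le Ce^{Ct}.
\]
By Lemma \ref{lem:local}, $f_\iota$ is global and bounded in $L^\infty_6$ on compact time intervals, uniformly in $\iota$.

The data converge in $L^\infty_5$. By the bilinear estimate in Lemma \ref{lem:local} and Gr\"onwall's lemma, $f_\iota$ converges in $C([0,T];L^\infty_5)$ for every $T$. The limit solves \eqref{eq:B} and is locally bounded in $L^\infty_6$, so it belongs to $C^1([0,\infty);L^\infty_6)$. It satisfies \eqref{eq:morrey} by lower semicontinuity, with the range of $k$ specified in Remark \ref{rem:k}. Uniqueness is part of Lemma \ref{lem:local}.
\end{proof}

\end{document}
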